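\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\Pre}{\mathrm{Prefix}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Exact Cost of Competitive Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
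A principal fills $k$ positions from a pool of agents whose qualities are independent and unknown to her. Each agent wants to be selected and commits to a signaling scheme about his own quality. The principal then takes the $k$ agents with the highest posterior means. Banerjee, Munagala, Shen, and Wang (2025) showed that the price of anarchy of this competitive persuasion game lies between $2$ and $11+5\sqrt5\approx 22.2$. We ask for its exact value.

We prove that the price of anarchy is exactly $1+\sqrt2$. The upper bound holds for every $k$, all independent priors, and all monotone utility functions, which may differ across agents. The matching lower bound needs only one position and agents who care only about being selected. We also show that the price of anarchy tends to $2$ as $k$ grows, and that it is at most $4$ when the selection is constrained by an arbitrary matroid. The proofs use prefix sums, truncation, and ironing, tools that also appear in work on fair price discrimination.
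\end{abstract}

\section{Introduction}

Consider a committee that has $k$ fellowships to award and wants them to go to the best candidates. It cannot observe quality directly, so it relies on evidence such as grades and test results. The twist is that this evidence is designed by the candidates, or by the schools that sponsor them. Each of them fixes a disclosure policy in advance, with the aim of being selected. The committee knows the policies, updates its beliefs, and picks the candidates who look best.

The same situation arises when firms design the trials by which their products are judged, or when divisions of a company compete for a budget by producing evidence about their projects. Each competitor faces a problem of \emph{Bayesian persuasion}~\citep{KG11}, and what persuades the principal depends on what the others disclose. The resulting game is known as competitive information disclosure~\citep{BC18,AK20}.

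Two benchmarks frame the problem. If every agent reveals his quality, the principal selects the best $k$ agents and attains the \emph{first-best} welfare. If nobody reveals anything, she can do arbitrarily badly. For instance, let $k=1$, and let each of $N$ agents have quality $1$ with probability $1/N$ and quality $0$ otherwise. A blind choice yields $1/N$, while the first-best is at least $1-1/e$. Equilibrium behavior falls between these benchmarks. Competition pushes agents to reveal good news, but each of them also wants his good outcomes to lend credibility to his bad ones.

\subsection{Pooling and the Loss of Welfare}

The standard measure of the resulting loss is the \emph{price of anarchy}~\citep{KP99}, the worst-case ratio of the first-best welfare to the welfare of an equilibrium. \citet{BMSW25} initiated its study for this game. They proved that it is bounded by a constant when qualities are independent, even if each agent's benefit from selection is a different increasing function of his quality. Their upper bound is $11+5\sqrt5$ and their lower bound is $2$. To our knowledge these are the best previous bounds.

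Pooling hurts the principal in two ways, and each of them can cost a factor of $2$.

\paragraph{Crowding Out.} An agent who is rarely excellent and usually worthless can stay silent and still look slightly better than a dependable rival. The principal then never selects the rival, although he is usually the better choice.

\paragraph{Escalation.} When many rarely excellent agents compete, each of them dilutes his good news to a random degree. The ranking becomes noisy, and an excellent agent often loses to a worthless one.

\medskip
To find the price of anarchy, one has to understand how these effects compound, and whether asymmetric priors or utilities can create further ones.

\subsection{Our Results}

We address the following question.
\begin{quote}
Exactly how much welfare can a principal lose by letting competing agents design the information on which she selects them?
\end{quote}

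\begin{theorem}[Formally stated as Theorems~\ref{thm:upper} and~\ref{thm:lower}]
For any number of positions, any independent priors, and any monotone utilities, every equilibrium attains at least a $1/(1+\sqrt2)$ fraction of the first-best welfare. The constant is tight, already for one position and constant utilities. Hence the price of anarchy is $1+\sqrt2$.
\end{theorem}

Thus the two effects do compound, so that $2$ is not the right answer, and heterogeneous utilities cause no further loss. The upper bound uses only deviations that add one bit to an agent's current signal. It therefore applies to every profile in which no agent gains by disclosing more.

Section~\ref{sec:ext} gives two extensions. With $k$ positions the price of anarchy is at most $2+O(\sqrt{\log k/k})$, and Section~\ref{sec:lb} shows that it is never below $2$. When the selected set must be independent in a matroid, it is at most $4$. We do not determine the exact value for each fixed $k\ge2$, or for general matroids.

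Our use of prefix sums is in the spirit of the work of \citet{BMSW24} on fair price discrimination, and our other steps have analogues there. They obtain a guarantee for all welfare functions at once by working with prefix sums instead of any particular function. They view a signal as a match between \emph{givers}, who make a favorable action credible, and \emph{takers}, who benefit from it. They bound each prefix sum by \emph{truncating} the posterior of every signal, and they \emph{iron} a non-monotone function to put the bounds together.

In our game, high qualities are the givers and low qualities are the takers. Truncation is now a move that an agent can actually make: he can expel the lowest takers from one of his signals. If this raises the probability that the signal wins, it is profitable for every monotone utility. So an equilibrium constrains all prefix sums of all its posteriors, and the utilities drop out. We then iron the price at which quality buys selection probability, which merges these constraints into one inequality with the tight constant. The matching instance is built from two-point posteriors among which the agents are indifferent, the counterpart of the equal-revenue binary signals of that work.

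\subsection{Related Work}

Persuasion by several senders with access to a common state was studied by \citet{GK17}. The model with one private state per sender appears in work on grading and on project selection~\citep{OS10,BC18}. \citet{AK20} characterize the symmetric equilibrium of the single-winner game, and \citet{DTWZ24} study existence and structure for asymmetric priors. The strategy of the identical agents in our lower bound follows the equilibrium of \citet{AK20} for binary priors. Our upper bound needs no characterization of equilibria.

The closest work is that of \citet{BMSW25}, whose model we use. Deviations that pool an upper quantile are standard in this literature and also appear in their analysis. Our bound comes from applying such deviations inside every equilibrium signal and ironing the resulting constraints. \citet{BKK21} bound the price of anarchy for two firms that choose threshold tests, with the probability of a ranking error as the objective. \citet{TXZZ24} study strategic signaling to a searcher who commits to a stopping threshold. Our principal has no commitment power and sees all signals at once.

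Comparison by prefix sums is the classical notion of majorization~\citep{HLP52}, and ironing goes back to \citet{Myerson81}. Bounding the first-best by a cutoff plus the expected excess above it is familiar from prophet inequalities~\citep{SC84}. For matroids we also use the covering of thresholds by winning bids, a standard tool in the analysis of auctions~\citep{LB10,HHT14}.

\section{Preliminaries}

\subsection{Basic Setting}

\paragraph{Principal and Agents.}
There are $N$ agents and $k<N$ positions. Agent $i$ has a quality $v_i\in[0,1]$ drawn from a commonly known prior $\D_i$, independently of the other agents. The priors are arbitrary and may have atoms. Agent $i$ receives utility $u_i(v_i)$ if he is selected and $0$ otherwise. The function $u_i:[0,1]\to\mathbb{R}_{\ge0}$ is non-decreasing, with $u_i(v)>0$ for $v>0$.

\paragraph{Disclosure.}
Before qualities are drawn, the agents simultaneously commit to signaling schemes. The principal observes the schemes and the realized signals.

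\begin{definition}[Signal; Signaling Scheme]
A \emph{signaling scheme} $\Z_i$ is a randomized map from $v_i$ to a signal, using randomness that is independent of everything else. We identify a \emph{signal} with the posterior distribution $\Sg$ of $v_i$ that it induces. We write $\Sg_i$ for the realized signal of agent $i$, and $x_i$ for its mean.
\end{definition}

A distribution over posteriors arises from a scheme exactly when it averages to $\D_i$~\citep{KG11}. A lottery over schemes is again a scheme, so mixed strategies are included.

\paragraph{Outcomes under Disclosure.}
The principal selects $k$ agents with the largest posterior means. Ties are broken by a fixed rule that may depend on the posterior means and on independent coins, for example uniformly at random. Given the schemes of the other agents, let $w_i(z)$ be the probability that agent $i$ is selected when his posterior mean is $z$. By independence, his expected utility is $\E[u_i(v_i)\,w_i(x_i)]$. A profile $\Z=(\Z_1,\dots,\Z_N)$ is an \emph{equilibrium} if no agent can increase this quantity by changing his scheme.

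The \emph{threshold} $T_i$ of agent $i$ is the $k$th largest posterior mean among the other agents. Let
\[
h_i(z)=\Pr[T_i<z].
\]
This function is non-decreasing and left-continuous, with $h_i(0)=0$. An agent above his threshold is always selected, so $w_i\ge h_i$.

\subsection{Welfare and Prefix Sums}

\begin{definition}[Welfare; Price of Anarchy]
The \emph{welfare} of a profile is the expected total quality of the selected agents,
\[
\SW(\Z)=\sum_i\E[v_i\,w_i(x_i)]=\sum_i\E[x_i\,w_i(x_i)].
\]
The \emph{first-best} $\OPT$ is the expected sum of the $k$ largest qualities. We write $\PoA_k$ for the supremum of $\OPT/\SW(\Z)$ over all instances with $k$ positions and $\OPT>0$, and over all their equilibria $\Z$. The \emph{price of anarchy} is $\sup_k\PoA_k$.
\end{definition}

\begin{example}[Running example]\label{ex:run}
Let $k=1$. Agent $1$ has quality $1$ with probability $0.1$ and quality $0$ otherwise. Agent $2$ has quality $0.09$ for sure. If agent $1$ stays silent he is always selected, so silence is an equilibrium. Its welfare is $0.1$, while $\OPT=0.1+0.9\cdot0.09=0.181$.
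\end{example}

For a signal $\Sg$, let $\Sg^\downarrow:(0,1)\to[0,1]$ list its qualities in decreasing order. That is, $\Sg^\downarrow$ is non-increasing, and $\Sg^\downarrow(R)$ has distribution $\Sg$ when $R$ is uniform on $(0,1)$.

\begin{definition}[Prefix Sum; Truncated Signal]
For $q\in[0,1]$, the \emph{$q$-prefix sum} of $\Sg$ is
\[
\Pre(\Sg,q)=\int_0^q\Sg^\downarrow(r)\dd r .
\]
For $q>0$, the \emph{$q$-truncation} of $\Sg$ is the distribution of $\Sg^\downarrow(R)$ given $R<q$. Its mean is $m_\Sg(q)=\Pre(\Sg,q)/q$.
\end{definition}

The prefix sum is non-decreasing in $q$, because qualities are non-negative. The function $m_\Sg$ is continuous and non-increasing on $(0,1]$, and $m_\Sg(1)$ is the mean of $\Sg$. If $v\sim\Sg$ and $A$ is an event of probability $q$, then $\E[v\,\mathbf{1}_A]\le\Pre(\Sg,q)$, with equality for events of the form $\{v>a\}$.

\begin{definition}[Stable Signal]\label{def:stable}
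Let $\Sg$ be a signal of agent $i$ with mean $t$, and let $p=w_i(t)$. We call $\Sg$ \emph{stable} if
\begin{equation}\label{eq:stable}
\Pre(\Sg,q)\cdot h_i(z)\le p\cdot z\qquad\text{for all } q\in(0,1] \text{ and all } z\in[t,m_\Sg(q)].
\end{equation}
\end{definition}

The definition does not mention the utility $u_i$. Informally, a stable signal that rarely wins cannot hide much quality in any of its prefixes.

\section{Bounding the Price of Anarchy by $1+\sqrt2$}\label{sec:upper}

Fix a profile $\Z$. Let $X$ be the posterior mean of an agent chosen uniformly at random among the $k$ selected agents. For every bounded measurable function $f$,
\begin{equation}\label{eq:winner}
\sum_i\E[w_i(x_i)f(x_i)]=k\cdot\E[f(X)],\qquad\text{and in particular}\qquad \SW(\Z)=k\cdot\E[X].
\end{equation}

The proof has two steps. In Section~\ref{sec:trunc}, we use truncation to extract the only property of equilibria that we need.

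\begin{lemma}\label{lem:stable}
In an equilibrium, the signal of every agent is stable with probability $1$.
\end{lemma}

Stability is a separate constraint for every prefix of every signal. In Section~\ref{sec:iron}, we use ironing to merge these constraints.

\begin{lemma}\label{lem:iron}
There are a cutoff $a\ge0$ and a non-decreasing function $\tr:[0,1]\to[0,1]$ such that:
\begin{enumerate}
\item[(i)] every stable signal $\Sg$ of agent $i$ with mean $t$ satisfies $\E_{v\sim\Sg}[(v-a)^+]\le w_i(t)\cdot\tr(t)$;
\item[(ii)] $a+\E[\tr(X)]\le(1+\sqrt2)\cdot\E[X]$.
\end{enumerate}
\end{lemma}

Together, the two lemmas give the upper bound.

\begin{theorem}\label{thm:upper}
Every equilibrium $\Z$ satisfies $\OPT\le(1+\sqrt2)\cdot\SW(\Z)$.
\end{theorem}

\subsection{Truncating Signals (Proof of Lemma~\ref{lem:stable})}\label{sec:trunc}

Fix an agent $i$. For a signal $\Sg$ with mean $t$, write $p(\Sg)=w_i(t)$. We first show that with probability $1$, the realized signal satisfies
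\begin{equation}\label{eq:trunc}
q\cdot h_i\big(m_\Sg(q)\big)\le p(\Sg)\qquad\text{for all } q\in(0,1].
\end{equation}

Fix a rational $q\in(0,1]$, and let $B$ be the set of signals that violate the inequality for this $q$. Consider the following deviation. The agent generates his signal $\Sg$ as before. He also computes a rank $R$ of his quality within $\Sg$, randomizing within atoms, so that given $\Sg$ the rank is uniform on $(0,1)$ and $v_i=\Sg^\downarrow(R)$. If $\Sg\in B$, he additionally reports whether $R<q$. Signals outside $B$ keep their posteriors and their contributions to his utility.

Take $\Sg\in B$ and let $\bar u=\int_0^1u_i(\Sg^\downarrow(r))\dd r$. Since $h_i(m_\Sg(q))>0$, we have $m_\Sg(q)>0$, and hence $\bar u>0$. Before the deviation, the agent's expected utility given $\Sg$ is $p(\Sg)\,\bar u$. After the deviation, the report $R<q$ induces the $q$-truncation of $\Sg$, and the other report contributes a non-negative amount. His expected utility given $\Sg$ is therefore at least
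\[
h_i\big(m_\Sg(q)\big)\int_0^q u_i(\Sg^\downarrow(r))\dd r\;\ge\;h_i\big(m_\Sg(q)\big)\cdot q\,\bar u\;>\;p(\Sg)\,\bar u .
\]
The first inequality holds because $u_i\circ\Sg^\downarrow$ is non-increasing, and the second because $\Sg\in B$. In an equilibrium, $B$ must therefore have probability $0$.

So with probability $1$, the inequality in~\eqref{eq:trunc} holds for all rational $q$ at once. For an irrational $q$, take rationals $q_j\downarrow q$. Then $m_\Sg(q_j)$ converges to $m_\Sg(q)$ from below, and the left-continuity of $h_i$ gives the inequality for $q$.

Now let $\Sg$ satisfy~\eqref{eq:trunc}, and let $q\in(0,1]$ and $z\in[t,m_\Sg(q)]$. By continuity, there is a $q'\in[q,1]$ with $m_\Sg(q')=z$. Hence
\[
\Pre(\Sg,q)\cdot h_i(z)\le\Pre(\Sg,q')\cdot h_i(z)=z\cdot q'\,h_i\big(m_\Sg(q')\big)\le z\cdot p(\Sg),
\]
which is~\eqref{eq:stable}. \qed

\subsection{Merging the Constraints via Ironing (Proof of Lemma~\ref{lem:iron})}\label{sec:iron}

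\subsubsection{Ironing}

Let $H(z)=\Pr[X<z]$ for $z\ge0$. This one function bounds the chances of all agents from below.

\begin{proposition}\label{prop:H}
For every agent $i$ and every $z\ge0$, we have $h_i(z)\ge H(z)$.
\end{proposition}
\begin{proof}
If $X<z$, then some selected agent has a posterior mean below $z$, and so does every unselected agent. Thus at most $k-1$ agents have a posterior mean of $z$ or more, which implies $T_i<z$.
\end{proof}

A signal with mean $z$ uses up $z$ units of quality per unit of probability mass, and it wins with probability at least $H(z)$. We therefore regard $\rho(z)=z/H(z)$ as the \emph{price} of selection probability at $z$, with $\rho(z)=\infty$ when $H(z)=0$. The price need not be monotone. An agent who truncates a signal raises its mean, so what matters to him is the lowest price at or above his current mean.

\begin{definition}[Ironed Price; Cutoff]
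The \emph{ironed price} and the \emph{cutoff} are
\[
\tr(t)=\inf_{z\ge t}\rho(z)\qquad\text{and}\qquad a=\sup_{m\in[0,1]}\big(m-H(m)\,\tr(m)\big).
\]
\end{definition}

Thus $\tr$ is the largest non-decreasing function below $\rho$. Since $H\le1$, and $H(z)=1$ for $z>1$, we have $t\le\tr(t)\le1$ on $[0,1]$. Taking $m=0$ shows that $a\ge0$.

\begin{example}
In Example~\ref{ex:run}, $X=0.1$ with certainty. So $\tr(t)=\max\{t,0.1\}$ and $a=0.1$. The quantity $a+\E[\tr(X)]$, which will be our bound on $\OPT/k$, equals $0.2$. The cutoff pays for the dependable agent, and the ironed price pays for the rare high quality of the silent one.
\end{example}

\subsubsection{Bounding the Excess of a Signal}

We prove part~(i). Let $\Sg$ be a stable signal of agent $i$ with mean $t$. Write $p=w_i(t)$, $J=\E_{v\sim\Sg}[(v-a)^+]$, and $q=\Pr_{v\sim\Sg}[v>a]$. If $q=0$, then $J=0$ and we are done. Otherwise let $m=m_\Sg(q)$. Then $m\ge t$, $m>a\ge0$, and
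\[
J=q\,(m-a)\le\Pre(\Sg,q).
\]
We bound $J$ in two ways.

First, by~\eqref{eq:stable} and Proposition~\ref{prop:H}, every $z\in[t,m]$ with $H(z)>0$ satisfies
\[
J\le\Pre(\Sg,q)\le p\cdot\rho(z).
\]

Second, taking $z=m$ in~\eqref{eq:stable} and dividing by $m$ gives $q\,H(m)\le p$. By the definition of the cutoff, $m-a\le H(m)\,\tr(m)$. Hence
\[
J=q\,(m-a)\le q\,H(m)\,\tr(m)\le p\cdot\tr(m).
\]

Since $\tr(t)=\min\big\{\inf_{z\in[t,m]}\rho(z),\ \tr(m)\big\}$, the two bounds together give $J\le p\cdot\tr(t)$. \qed

\subsubsection{Paying for the Cutoff and the Ironed Price}

We prove part~(ii). Let $\alpha=1+\sqrt2$. We sort the outcomes of $X$ in increasing order. For $r\in(0,1)$, let
\[
\tau(r)=\inf\{z:\Pr[X\le z]\ge r\}\qquad\text{and}\qquad g(r)=\tr(\tau(r)).
\]
Both functions are non-decreasing, with $\E[X]=\int_0^1\tau$ and $\E[\tr(X)]=\int_0^1 g$. We have $H(\tau(r))\le r$, while $H(z)\ge r$ for all $z>\tau(r)$. Letting $z\downarrow\tau(r)$ in the definition of $\tr$ yields
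\begin{equation}\label{eq:ray}
\tau(r)\ge r\,g(r)\qquad\text{for all } r\in(0,1).
\end{equation}

Define
\[
\psi(y)=\int_y^1(\alpha r-1)\dd r=\frac{\alpha}{2}(1-y^2)-(1-y).
\]
This function is concave, with $\psi(1)=0$ and $\psi(0)=\frac\alpha2-1=\frac1{2\alpha}$. The last equality is what determines $\alpha$. In particular, $\psi\ge0$ on $[0,1]$.

For $s\ge0$, the set $\{r:g(r)>s\}$ is an interval that ends at $1$. Let $y(s)$ be its left endpoint, with $y(s)=1$ if the set is empty. Writing $g(r)=\int_0^\infty\mathbf{1}[g(r)>s]\dd s$, we obtain
\begin{equation}\label{eq:split}
\alpha\,\E[X]-\E[\tr(X)]\;=\;\alpha\int_0^1\big(\tau(r)-r\,g(r)\big)\dd r\;+\;\int_0^\infty\psi(y(s))\dd s .
\end{equation}
Both integrands on the right are non-negative, which settles the case $a=0$.

It remains to show that the right side of~\eqref{eq:split} is at least $m-H(m)\tr(m)$ for each $m\in[0,1]$ at which this quantity is positive. Fix such an $m$, and set
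\[
b=H(m),\qquad c=\tr(m),\qquad d=\frac mc-b .
\]
Since $c\ge m>0$, we have $d>0$ and $b+d\le1$. Our target is $m-bc=cd$.

\begin{proposition}\label{prop:two}
The two integrals in~\eqref{eq:split} satisfy
\[
\int_0^1\big(\tau(r)-r\,g(r)\big)\dd r\ge\frac{c\,d^2}{2}
\qquad\text{and}\qquad
\int_0^\infty\psi(y(s))\dd s\ge c\Big(d-\frac{\alpha d^2}{2}\Big).
\]
\end{proposition}
\begin{proof}
For every $r>b$ we have $\tau(r)\ge m$, and therefore $g(r)\ge c$.

For the first inequality, let $r\in(b,b+d)$. Every $z\in[m,\tau(r)]$ has $H(z)\le r$, so $\rho(z)\ge m/r>c$. But $c$ is the smaller of $\inf_{z\in[m,\tau(r)]}\rho(z)$ and $\tr(\tau(r))$. It follows that $g(r)=c$, that is, the ironed price is flat on this interval. Hence
\[
\tau(r)-r\,g(r)\ge m-rc=c\,(b+d-r).
\]
Integrating over $(b,b+d)$, and using~\eqref{eq:ray} elsewhere, gives the first inequality.

For the second inequality, let $s<c$. Then $y(s)\le b\le1-d$, so by concavity $\psi(y(s))\ge\min\{\psi(0),\psi(1-d)\}$. Moreover,
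\[
\psi(0)=\frac1{2\alpha}\ge d-\frac{\alpha d^2}{2}
\qquad\text{and}\qquad
\psi(1-d)=(\alpha-1)\,d-\frac{\alpha d^2}{2}\ge d-\frac{\alpha d^2}{2},
\]
where the bound on $\psi(0)$ is equivalent to $(1-\alpha d)^2\ge0$. Integrating over $s\in[0,c)$, and using $\psi\ge0$ for $s\ge c$, completes the proof.
\end{proof}

By Proposition~\ref{prop:two}, the right side of~\eqref{eq:split} is at least $\alpha cd^2/2+cd-\alpha cd^2/2=cd$. Taking the supremum over $m$ proves part~(ii), and with it Lemma~\ref{lem:iron}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The total quality of any $k$ agents is at most $ka+\sum_i(v_i-a)^+$. Therefore
\begin{align*}
\OPT&\le ka+\sum_i\E[(v_i-a)^+]\\
&\le ka+\sum_i\E[w_i(x_i)\,\tr(x_i)]\tag{Lemmas~\ref{lem:stable} and~\ref{lem:iron}(i)}\\
&=k\big(a+\E[\tr(X)]\big)\tag{By~\eqref{eq:winner}}\\
&\le(1+\sqrt2)\cdot k\,\E[X]\tag{Lemma~\ref{lem:iron}(ii)}\\
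&=(1+\sqrt2)\cdot\SW(\Z).\tag*{\qed}
\end{align*}

\section{Extensions}\label{sec:ext}

\subsection{Many Positions}

When $k$ is large, the number of agents above a given level is concentrated. The loss from escalation then disappears, and only crowding out remains.

\begin{theorem}[Proved in Appendix~\ref{app:omitted}]\label{thm:large}
$\PoA_k\le2+O\big(\sqrt{\log k/k}\big)$.
\end{theorem}

\subsection{Matroid Constraints}

Suppose now that the selected set must be independent in a matroid on the agents, which we may assume has no loops. This covers, for example, nested quotas and positions with eligibility requirements. The principal selects a base with the largest total posterior mean. The first-best $\OPT$ is the expected largest total quality of a base.

\begin{theorem}\label{thm:matroid}
Under any matroid constraint, every equilibrium $\Z$ satisfies $\OPT\le4\cdot\SW(\Z)$.
\end{theorem}

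Here the threshold $T_i$ is the smallest $z\ge0$ such that $i$ is not spanned by $\{j\ne i:x_j>z\}$. If $x_i>T_i$, then $i$ is not spanned by the other agents with posterior mean at least $x_i$, so he belongs to every maximum-weight base. Thus $h_i(z)=\Pr[T_i<z]$ is again non-decreasing and left-continuous, with $h_i(0)=0$ and $w_i\ge h_i$. The proof of Lemma~\ref{lem:stable} used nothing else about the selection rule, so that lemma still holds.

Agents can now face very different thresholds, and we bound the prefix sums of each agent in terms of his own expected threshold $\bar T_i=\E[T_i]$.

\begin{lemma}\label{lem:linear}
Let $\Sg$ be a stable signal of agent $i$ with mean $t$, and let $p=w_i(t)$. For all $q\in[0,1]$,
\[
\Pre(\Sg,q)\le p\,t+(2p+q)\,\bar T_i .
\]
\end{lemma}
\begin{proof}
Let $I=\Pre(\Sg,q)$. We may assume $I>pt$, so that $I$ and $q$ are positive. Let $\lambda=\max\{p,q\}$ and $s=I/\lambda$. Then $s\le m_\Sg(q)$. Also $s\ge t$, because $I\ge qt$ and $I>pt$. By~\eqref{eq:stable} and the monotonicity of $h_i$, we have $h_i(z)\le p\max\{z,t\}/I$ for all $z\in[0,s]$. Hence
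\begin{equation}\label{eq:Tbar}
\bar T_i\ge\int_0^s\big(1-h_i(z)\big)\dd z\ge s-\frac{p\,(s^2+t^2)}{2I}\ge s-\frac p\lambda\cdot\frac{s+t}{2},
\end{equation}
where the last step uses $t^2\le st$ and $I=\lambda s$. Since $p\le\lambda$, this implies $(s+t)/2\le\bar T_i+t$. Multiplying~\eqref{eq:Tbar} by $\lambda$ now gives
\[
I\le\lambda\bar T_i+p\cdot\frac{s+t}2\le(\lambda+p)\,\bar T_i+pt\le(2p+q)\,\bar T_i+pt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Fix an independent set $A$ and a realization of the signals. For each $z\ge0$, the agents $i\in A$ with $T_i>z$ are all spanned by $\{j:x_j>z\}$. Their number is at most the rank of that set, which equals the number of selected agents with $x_j>z$. Integrating over $z$ and taking expectations gives $\sum_{i\in A}\bar T_i\le\SW(\Z)$. By averaging over $A$,
\begin{equation}\label{eq:cover}
\sum_i\Pr[i\in A]\cdot\bar T_i\le\SW(\Z)\qquad\text{for every random independent set } A .
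\end{equation}

Let $A^*$ be the first-best base and let $q_i=\Pr[i\in A^*\mid\Sg_i]$. Then $\E[v_i\,\mathbf{1}[i\in A^*]\mid\Sg_i]\le\Pre(\Sg_i,q_i)$. By Lemmas~\ref{lem:stable} and~\ref{lem:linear},
\[
\OPT\le\sum_i\E[x_i\,w_i(x_i)]+2\sum_i\E[w_i(x_i)]\cdot\bar T_i+\sum_i\Pr[i\in A^*]\cdot\bar T_i .
\]
The first sum is $\SW(\Z)$. Each of the other two sums is at most $\SW(\Z)$, by~\eqref{eq:cover} applied to the selected set and to $A^*$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We give two families of instances. In both, all utilities are the constant $1$, and the tie-breaking rule is arbitrary. The first family shows that Theorem~\ref{thm:upper} is tight. The second shows that the limit in Theorem~\ref{thm:large} is correct.

\subsection{A Tight Instance with One Position}

The instance combines the two effects from the introduction. A silent incumbent crowds out a dependable agent, while many challengers escalate above the incumbent.

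\begin{theorem}\label{thm:lower}
$\PoA_1\ge1+\sqrt2$.
\end{theorem}
\begin{proof}
For a large integer $n$, let
\[
\beta=\sqrt2-1,\qquad\theta=\frac1n,\qquad\beta_n=\beta^{n/(n-1)},\qquad\ell=\theta\cdot\frac{\beta-\beta_n}{1-\beta_n}.
\]
Then $\ell>0$ and $\ell/\theta\to0$. Take $n$ large enough that $\ell\le(1-1/n)\beta\theta$. There are $n+2$ agents, with the following priors and schemes.
\begin{itemize}
\item The \emph{dependable agent} has a quality uniform on $[(1-1/n)\beta\theta,\ \beta\theta]$, and he reveals it.
\item The \emph{incumbent} has quality $1$ with probability $\pi=(\beta\theta-\ell)/(1-\ell)$ and quality $\ell$ otherwise. He reveals nothing, so his posterior mean is $\beta\theta$.
\item Each of $n$ \emph{challengers} has quality $1$ with probability $\varepsilon=\theta(1-\beta_n)/n$ and quality $0$ otherwise. His posterior mean has the distribution function
\[
F(z)=\big(\max\{z,\beta\theta\}/\theta\big)^{1/(n-1)},\qquad z\in[0,\theta].
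\]
This distribution has an atom at $0$ and a density on $(\beta\theta,\theta]$.
\end{itemize}
A posterior on $\{0,1\}$ is determined by its mean. The challengers' scheme is therefore feasible, because
\[
\int z\dd F(z)=\frac{\theta}{n-1}\int_\beta^1y^{1/(n-1)}\dd y=\frac{\theta(1-\beta_n)}{n}=\varepsilon .
\]

\paragraph{The profile is an equilibrium.}
Under any scheme, the dependable agent's posterior mean is below $\beta\theta$ with probability $1$. He always loses to the incumbent, so he has no profitable deviation.

For the other agents we use the following observation. Suppose $w_i$ is bounded above by an affine function $L$ on the range of possible posterior means. Then every scheme gives agent $i$ a utility of at most $\E[L(x_i)]=L(\E[v_i])$. A scheme whose posterior means lie where $w_i=L$ attains this bound, so it is a best response.

Consider a challenger with posterior mean $z$. He wins with probability $0$ if $z<\beta\theta$, and with probability at most $F(\beta\theta)^{n-1}=\beta$ if $z=\beta\theta$. For $z\in(\beta\theta,\theta]$ he wins with probability $F(z)^{n-1}=z/\theta$. Thus $L(z)=z/\theta$ is an upper bound on all of $[0,1]$. It is attained on $\{0\}\cup(\beta\theta,\theta]$, which carries all the mass of $F$.

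The incumbent's posterior mean always lies in $[\ell,1]$. Take $L(z)=(z-\ell)/(\theta-\ell)$. Then $L(\theta)=1$, and the choice of $\ell$ gives $L(\beta\theta)=\beta_n$. There are three ranges.
\begin{enumerate}
\item For $z\in[\ell,\beta\theta]$, he wins when all challengers are at $0$ and the dependable agent is below $z$. The first event has probability $\beta_n$. The second has probability at most $(z-\ell)/(\beta\theta-\ell)$, since $\ell\le(1-1/n)\beta\theta$. The product of these bounds is $L(z)$.
\item For $z\in[\beta\theta,\theta]$, he wins with probability $F(z)^n=(z/\theta)^{n/(n-1)}$. This function is convex and agrees with $L$ at both endpoints, so it is at most $L$.
\item For $z>\theta$, we have $L(z)>1$.
\end{enumerate}
Equality holds at $z=\beta\theta$, so silence is a best response.

\paragraph{The welfare ratio.}
The largest posterior mean is at least $\beta\theta$, and it has distribution function $(z/\theta)^{n/(n-1)}$ on $[\beta\theta,\theta]$. As $n\to\infty$,
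\[
\frac{\SW(\Z)}{\theta}=1-\int_\beta^1y^{n/(n-1)}\dd y\;\longrightarrow\;\frac{1+\beta^2}{2}.
\]
The expected number of agents with quality $1$ is $\mu=n\varepsilon+\pi$, and $\mu/\theta\to(1-\beta)+\beta=1$. The probability $P$ that there is such an agent lies between $\mu-\mu^2/2$ and $\mu$, so $P/\theta\to1$ and $P\to0$. When there is none, the first-best can still select the dependable agent. Hence
\[
\frac{\OPT}{\theta}\ge\frac P\theta+(1-P)\Big(1-\frac1n\Big)\beta\;\longrightarrow\;1+\beta .
\]
It follows that $\PoA_1\ge2(1+\beta)/(1+\beta^2)=2\sqrt2/(4-2\sqrt2)=1+\sqrt2$.
\end{proof}

\subsection{Any Number of Positions}

For completeness, we record that $k$ copies of the running example give a factor of $2$.

\begin{proposition}
$\PoA_k\ge2$ for every $k$. Consequently, $\PoA_k\to2$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Let $\theta\in(0,1)$. Take $k$ agents who have quality $1$ with probability $\theta$ and quality $0$ otherwise, and $k$ agents with the fixed quality $\theta(1-\theta)$. If everyone stays silent, the first group is always selected, and the second group has nothing to disclose. This is an equilibrium with welfare $k\theta$. The first-best selects all agents of quality $1$ and fills the remaining positions from the second group, so $\OPT=k\theta+k\theta(1-\theta)^2$. Letting $\theta\to0$ gives the bound. The limit follows from Theorem~\ref{thm:large}.
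\end{proof}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\delta=\sqrt{\ln k/k}$, $\eta=1/\sqrt k$, and $\kappa=\delta+\eta/2$. By Theorem~\ref{thm:upper}, we may assume that $k$ is large enough that $\kappa,\eta\le1/2$. Fix an equilibrium, define $X$ as in Section~\ref{sec:upper}, and use the cutoff
\[
a=\inf\Big\{z\ge0:\sum_i\Pr[x_i>z]\le(1-\delta)k\Big\}.
\]
By right-continuity, the expected number of posterior means above $a$ is at most $(1-\delta)k$. The posterior means are independent. By the Chernoff bound, the probability that $k$ or more of them exceed $a$ is at most $e^{k(\delta+\ln(1-\delta))}\le e^{-k\delta^2/2}=\eta$. Hence $h_i(z)\ge1-\eta$ for every $i$ and every $z>a$.

Let $\Sg$ be a stable signal of agent $i$ with mean $t$, and suppose that $q=\Pr_{v\sim\Sg}[v>a]$ is positive. Then $m_\Sg(q)>a$. If $t>a$, apply~\eqref{eq:stable} with $z=t$. If $t\le a$, apply it with $z\downarrow a$. In both cases,
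\[
\E_{v\sim\Sg}[(v-a)^+]\le\Pre(\Sg,q)\le\frac{w_i(t)\cdot\max\{t,a\}}{1-\eta}.
\]
The resulting bound on $\E_{v\sim\Sg}[(v-a)^+]$ is trivial when $q=0$. By Lemma~\ref{lem:stable} and~\eqref{eq:winner},
\begin{equation}\label{eq:large}
\OPT\le ka+\sum_i\E[(v_i-a)^+]\le\Big(1+\frac1{1-\eta}\Big)\cdot k\,\E[\max\{X,a\}].
\end{equation}

We claim that $\Pr[X\ge a]\ge1-\kappa$. This is clear if $a=0$. Otherwise, the number $M$ of posterior means that are at least $a$ has expectation at least $\mu=(1-\delta)k$. By discarding each of the counted agents independently with a suitable probability, we obtain a sum $M'\le M$ of independent indicators with mean $\mu$ and variance at most $k$. Then
\[
k\cdot\Pr[X\ge a]=\E[\min\{k,M\}]\ge\E[\min\{\mu,M'\}]=\mu-\tfrac12\,\E\big[|M'-\mu|\big]\ge\mu-\tfrac12\sqrt k=(1-\kappa)k ,
\]
which proves the claim.

It follows that $a\le\E[X]/(1-\kappa)$, and so $\E[\max\{X,a\}]\le\E[X]+\kappa a\le\E[X]/(1-\kappa)$. Substituting into~\eqref{eq:large} gives
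\[
\OPT\le\frac{1}{1-\kappa}\Big(1+\frac1{1-\eta}\Big)\cdot\SW(\Z)=\Big(2+O\big(\sqrt{\log k/k}\big)\Big)\cdot\SW(\Z). \qedhere
\]
\end{proof}

\end{document}
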